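\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\LARGE
The maximum number of edge-disjoint near-maximum cliques in the random graph
}

\vspace{0.5cm}

Abstract\\

\end{center}

Fix $p\in(0,1)$ and an integer $C\geq 3$. Let $k_0$ be the least integer such that the expected number of $k_0$-cliques in $G(n,p)$ is below $1$, let $k=k_0-C$, and let $n^{\gamma}$ be the expected number of $k$-cliques. We prove that a.a.s.\ the largest family of edge-disjoint $k$-cliques in $G(n,p)$ has $(4(\gamma-2)+o(1))pn^2\ln n/k^4$ members. This gives the asymptotic answer to the packing problem of Alon and Spencer. It also proves a conjecture of Griffiths and Mattos, with twice the conjectured constant.

\vspace{0.3cm}

{\bf Keywords:} binomial random graph, clique packing, truncated second moment, common neighbors

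\vspace{0.5cm}

\section{Introduction}
\label{Intro}

In 1988, on the way to the chromatic number of the binomial random graph $G(n,p)$ with fixed $p\in(0,1)$, Bollob\'{a}s~\cite{Bol} considered the maximum number $\nu_k$ of pairwise edge-disjoint $k$-cliques, for $k$ slightly below the clique number. Let $k_0$ be the least positive integer $j$ such that $\binom{n}{j}p^{\binom j2}<1$. Fix an integer $C\geq3$ and define $k$, $\gamma=\gamma(n)$ and $\tau$ by
\begin{equation}
k=k_0-C,\qquad \binom nk p^{\binom k2}=n^{\gamma},\qquad \tau=\frac{pn^2\ln n}{k^4}.
\label{parameters}
\end{equation}
It is well known (see, e.g.,~\cite{GM}) that $k\sim2\log_{1/p}n$ and $C-1-o(1)\leq\gamma\leq C+o(1)$. In particular, $\tau=\Theta(n^2/k^3)$.

For $C=4$, the argument of Bollob\'{a}s gives $\nu_k=\Omega(n^2/k^4)$, while counting edges gives $\nu_k=O(n^2/k^2)$. Alon and Spencer~\cite{AS} conjectured that the second bound has the right order. Acan and Kahn~\cite{AK} refuted this by showing that $\nu_k=O(n^2/k^3)$ asymptotically almost surely (a.a.s.). The order of $\nu_k$ was found by Griffiths and Mattos~\cite{GM}. Their results imply that, if $\gamma-2$ is bounded away from $0$, then a.a.s.
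\begin{equation}
\frac{\min\{\gamma-2,1\}}{40}\,\tau\leq\nu_k\leq\frac{(4+o(1))(\gamma-2)}{1-p}\,\tau.
\label{known}
\end{equation}
The lower bound comes from the process that removes random $k$-cliques one at a time. From the predicted duration of this process, they conjectured that $\nu_k\geq(2(\gamma-2)-o(1))\tau$ a.a.s.\ for every $C\geq 3$. They posed the asymptotics of $\nu_k$ as an open question. We answer it as follows.

\begin{theorem}
Fix $p\in(0,1)$ and an integer $C\geq3$, and let $k,\gamma,\tau$ be given by~(\ref{parameters}). Then
$$
\frac{\nu_k}{\tau}-4(\gamma-2)\to0\quad\text{in probability as }n\to\infty.
$$
\label{main}
\end{theorem}

{\it Remark}. For $C\geq4$ we have $\gamma\geq3-o(1)$, and so $\nu_k\sim4(\gamma-2)\tau$ a.a.s. In the case $p=1/2$, $C=4$ of Alon and Spencer, this reads $\nu_k\sim\frac{(\gamma-2)\ln2}{8}\cdot\frac{n^2}{(\log_2n)^3}$.\\

The upper bound depends on a question that does not involve random graphs. Let $\zeta(n,k,t)$ be the probability that $t$ independent uniformly random $k$-subsets of $[n]=\{1,\ldots,n\}$ pairwise share at most one element. For $1\ll k\ll\sqrt n$ and $t\to\infty$, the expected number of pairs violating this condition is asymptotic to $t^2k^4/(4n^2)$. Acan and Kahn~\cite{AK} asked whether $\zeta$ is as small as it would be if the violations were independent. They confirmed this for $t\ll n^2/k^3$. For $t=Dn^2/k^3$, which is the range needed here, they obtained $\zeta\leq\exp[-\Omega(tk\ln D)]$, whereas independence predicts $\exp[-tkD/4]$. Griffiths and Mattos~\cite{GM} showed how bounds on $\zeta$ improve the upper bound in~(\ref{known}), and that the predicted one would remove the factor $1-p$. We prove this prediction.

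\begin{theorem}
Let $k=k(n)$ and $t=t(n)$ be any integers such that $1\ll k\ll\sqrt n$ and $t=\Theta(n^2/k^3)$. Then
$$
\zeta(n,k,t)\leq\exp\left[-(1-o(1))\frac{t^2k^4}{4n^2}\right].
$$
\label{zeta}
\end{theorem}

Most of our work goes into the lower bound in Theorem~\ref{main}. It is twice the predicted duration of the greedy process, and we prove it by the second moment method. Our starting point is the idea that Rodionov and Zhukovskii~\cite{RZ} used to find the limit law of the maximum number of common neighbors of $k$ vertices, for fixed $k$. There, the variance is inflated by $k$-sets that have an atypical proper subset. Removing these sets from the count repairs the second moment and leaves the first one essentially unchanged. We apply this truncation to entire packings: we count only those packings in which each of several prescribed subfamilies is typical. The difficulty is to find a notion of typicality that is weak enough to preserve the first moment, and strong enough to control the overlap with {\it every} other packing that we count.\\

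Both theorems are proved in Section~\ref{Proof}. Section~\ref{Further} lists some questions that remain open.

\section{Proofs of Theorems~\ref{main} and~\ref{zeta}}
\label{Proof}

After fixing notations, we prove Theorem~\ref{zeta} in Section~\ref{S_Janson}. In Section~\ref{S_good}, we define the truncated number $\tilde X$ of packings of a given length $t=\Theta(n^2/k^3)$. Sections~\ref{S_first} and~\ref{S_second} show that ${\sf E}\tilde X^2\leq e^{O(t/k^3)}({\sf E}\tilde X)^2$. This suffices, because a deviation of $\nu_k$ of order $t$ has probability $e^{-\Omega(t/k^2)}$ (Section~\ref{S_final}). The idea of combining a weak second moment bound with concentration is due to Frieze~\cite{Frieze}.

\subsection{Notations and concentration inequalities}

Set $N=\binom n2$, $K=\binom k2$ and $(x)_j=x(x-1)\cdots(x-j+1)$. Then
\begin{equation}
(x)_j=x^j\exp\left[-(1+o(1))\frac{j^2}{2x}\right]\quad\text{for }1\ll j\ll x.
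\label{falling}
\end{equation}
We identify a graph on $[n]$ with its set of edges. For a set $T$ of pairs, let $d(T)=|T|/N$, and let $e_T(U)$ be the number of pairs of $T$ inside $U\subseteq[n]$. The average of a function $f$ over all $N$ pairs is denoted by $\langle f\rangle$.

A {\it packing} of length $t$ is a sequence $(U_1,\ldots,U_t)$ of $k$-sets, any two of which share at most one vertex. Its {\it graph} is $\bigcup_i\binom{U_i}2$, which has $tK$ edges. The uniformly random graph $G(n,m)$ with $m$ edges contains this graph with probability $(m)_{tK}/(N)_{tK}$.

We use two standard inequalities. The first is Freedman's~\cite{Freedman}. If the increments of a martingale $S_0,\ldots,S_r$ are bounded by $c$ in absolute value, and the sum of their conditional variances is at most $V$, then
\begin{equation}
{\sf P}\left(\max_i|S_i-S_0|\geq x\right)\leq2\exp\left[-\frac{x^2}{2V+2cx}\right].
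\label{Freedman}
\end{equation}
One may always take $V=rc^2$. The second is Talagrand's, in the form of~\cite[Theorem 7.7.1]{AS}. Changing one pair changes $\nu_k$ by at most $1$, and the event $\nu_k\geq t$ is certified by $tK$ edges. Hence, in $G(n,p)$, for all $x>0$,
\begin{equation}
{\sf P}(\nu_k\leq t-x)\,{\sf P}(\nu_k\geq t)\leq\exp\left[-\frac{x^2}{4tK}\right].
\label{Talagrand}
\end{equation}

\subsection{A Janson-type bound for random $k$-sets}
\label{S_Janson}

Here we prove Theorem~\ref{zeta}, so $k$ and $t$ are as in that theorem. The point is that a union of edge-disjoint cliques cannot be sparse on a large set, by the Cauchy--Schwarz inequality. This allows us to count its independent sets by a weighted version of the argument of Kleitman and Winston~\cite{KW}.

Fix $L\geq1$; in this section, implicit constants may depend on $L$. Set
$$
d=\frac{tk}n=\Theta\left(\frac n{k^2}\right),\qquad Q=\lceil Ld\rceil,\qquad y=\frac{L^3d^2}{t}=O\left(\frac1k\right),\qquad s_i=i+\frac tL.
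$$
Consider a packing $(U_1,\ldots,U_i)$ with $0\leq i<t$. For a vertex $v$, list the indices $l\leq i$ with $v\in U_l$ in increasing order, and cut the list into consecutive {\it runs} of length $Q$. Let $E_v$ be the last, incomplete, run (possibly empty), and let $d_v=|E_v|$. Then $d_v\leq Ld$ and $d_ud_v/s_i\leq y$. For $u\neq v$, we have $|E_u\cap E_v|\leq1$. Put $\sigma_i(U)=\sum_{v\in U}d_v$. We claim that
\begin{equation}
\sum_{U:\ (U_1,\ldots,U_i,U)\text{ is a packing}}\exp\left[\frac{\sigma_i(U)^2}{2s_i}\right]=O(1)\binom nk.
\label{one_step}
\end{equation}

Let $\psi(u,v)=e^{d_ud_v/s_i}$ if $u\neq v$ and $E_u\cap E_v=\varnothing$, and $\psi(u,v)=0$ otherwise. For all $u,v$ and large $n$,
$$
\psi(u,v)\leq1+y^2+\frac{d_ud_v}{s_i}-|E_u\cap E_v|+d_vI(u=v).
$$
For a non-negative vector $x\in\mathbb{R}^n$, write $|x|=\sum_vx_v$. By the Cauchy--Schwarz inequality,
$$
\sum_{u,v}x_ux_v|E_u\cap E_v|=\sum_{l=1}^i\Big(\sum_{v:\,l\in E_v}x_v\Big)^2\geq\frac1{s_i}\Big(\sum_vx_vd_v\Big)^2.
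$$
Therefore,
\begin{equation}
\sum_{u,v}x_ux_v\psi(u,v)\leq(1+y^2)|x|^2+Ld\sum_vx_v^2.
\label{quadratic}
\end{equation}
Let $B=e^{ky}=O(1)$ and $c=B(Ld+1)$. We show that, for $0\leq j\leq k$ and $x\in[0,e^{(k-j)y}]^n$,
\begin{equation}
f_j(x):=\sum_{U\in\binom{[n]}j}\ \prod_{v\in U}x_v\prod_{\{u,v\}\subseteq U}\psi(u,v)\leq(1+y^2)^{j^2}\frac{(|x|+jc)^j}{j!},
\label{KW}
\end{equation}
where the last product is over pairs of distinct vertices. We use induction on $j$ and then on the size of the support of $x$. The cases $j=0$ and $x=0$ are trivial. Otherwise, by~(\ref{quadratic}), there is a vertex $v$ with $x_v>0$ such that the vector $x'_u=x_u\psi(u,v)$ satisfies $|x'|\leq(1+y^2)|x|+BLd$. Its entries are at most $e^{(k-j+1)y}$. Put $z=|x|-x_v+jc$. Since $x_v\leq B$, we have $|x'|+(j-1)c\leq(1+y^2)z$. Let $x''$ be $x$ with $x_v$ replaced by $0$. Then
$$
f_j(x)=f_j(x'')+x_vf_{j-1}(x')\leq(1+y^2)^{j^2}\,\frac{z^j+jx_vz^{j-1}}{j!}\leq(1+y^2)^{j^2}\frac{(z+x_v)^j}{j!},
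$$
which is~(\ref{KW}).

Since $k^2y^2=O(1)$, $k^2c/n=O(1)$ and $k\ll\sqrt n$, we get $f_k(1,\ldots,1)=O(1)\binom nk$. Every set $U$ in~(\ref{one_step}) contributes to $f_k(1,\ldots,1)$ the amount
$$
\exp\left[\frac{\sigma_i(U)^2-\sum_{v\in U}d_v^2}{2s_i}\right]\geq\exp\left[\frac{\sigma_i(U)^2}{2s_i}-\frac{ky}2\right].
$$
This proves~(\ref{one_step}). Applying it for $i=t-1,\ldots,0$, we obtain
\begin{equation}
\sum_{\text{packings }(U_1,\ldots,U_t)}\exp\left[\sum_{i=0}^{t-1}\frac{\sigma_i(U_{i+1})^2}{2s_i}\right]\leq e^{O(t)}\binom nk^t.
\label{all_steps}
\end{equation}

For any packing of length $t$, the sum $\sum_i\sigma_i(U_{i+1})$ equals the sum of $\binom{|E|}2$ over all runs $E$, complete or not, of all vertices. There are at most $n+tk/Q\leq(1+1/L)n$ runs, and their total length is $tk$. By convexity, and since $d\to\infty$,
$$
\sum_i\sigma_i(U_{i+1})\geq\frac{(1-o(1))t^2k^2}{2(1+1/L)n}.
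$$
Also, $\sum_i2s_i\leq(1+2/L)t^2$. By the Cauchy--Schwarz inequality, every exponent on the left-hand side of~(\ref{all_steps}) is at least
$$
\frac{1-o(1)}{(1+1/L)^2(1+2/L)}\cdot\frac{t^2k^4}{4n^2}.
$$
As $t=o(t^2k^4/n^2)$ and $L$ is arbitrary, Theorem~\ref{zeta} follows. $\Box$

\subsection{The truncated random variable}
\label{S_good}

From now on, $k,\gamma,\tau$ are given by~(\ref{parameters}), so that $p^{-k}=n^{2+o(1)}$. Fix $\varepsilon>0$. Implicit constants may depend on $p,C,\varepsilon$. In Sections~\ref{S_good}--\ref{S_second}, we consider only large $n$ for which $\gamma>2+2\varepsilon$. Let $t$ be the largest multiple of $k^4$ not exceeding $4(\gamma-2-\varepsilon)\tau$. Set
$$
b=\frac t{k^4},\qquad M=tK,\qquad \rho=\frac MN=\Theta\left(\frac1k\right),\qquad m=\lfloor pN\rfloor,
$$
$$
\theta=\frac2p,\qquad\eta=n^{-1/10},\qquad\Lambda=\eta\left\lceil\frac{2\theta\rho}{\eta}\right\rceil=\Theta\left(\frac1k\right),\qquad\Delta=\left\lceil\frac k{\sqrt{\ln k}}\right\rceil.
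$$
The choice of $t$ means that
\begin{equation}
\frac{tK^2}{2m}=(\gamma-2-\varepsilon+o(1))\ln n.
\label{choice_t}
\end{equation}
Split $[t]$ into $k^4$ consecutive intervals of length $b$, called {\it batches}.

Consider functions $g$ from $\binom{[n]}2$ to $\eta\mathbb{Z}\cap[-\Lambda,\Lambda]$. An {\it upward move} on a set $W\subseteq[n]$ increases $g$ by $\eta$ on all pairs inside $W$ where $g<\Lambda$. A {\it downward move} on $W$ decreases $g$ by $\eta$ on all pairs inside $W$ where $g>-\Lambda$. Call $g$ {\it simple} if it can be obtained from a constant function by at most $n^{1/4}$ moves. A {\it test} is a set of the form
$$
\left\{e\in\tbinom W2:\ g(e)\geq x\right\}\quad\text{or}\quad\left\{e\in\tbinom W2:\ g(e)\leq x\right\},
$$
where $g$ is simple, $W\subseteq[n]$ and $x\in\mathbb{R}$. There are at most $\exp[O(n^{5/4})]$ tests.

Given a graph $H$, call a set of vertices {\it $H$-light} if it induces in $H$ a subgraph of maximum degree at most $\Delta$, and {\it $H$-heavy} otherwise. A packing $(U_1,\ldots,U_t)$ with graph $H$ is {\it good} if it has the following properties.
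\begin{itemize}
\item[(P1)] For every test $T$ and every batch $\mathcal{B}$, $\left|\sum_{i\in\mathcal{B}}e_T(U_i)-bKd(T)\right|\leq\eta bK$.
\item[(P2)] For every test $T$, every batch has at most $b/k^4$ indices $i$ with $|e_T(U_i)/K-d(T)|>2k^{-1/8}$.
\item[(P3)] The sum of $p^{K-e_H(U)}$ over all $H$-heavy $k$-sets $U$ is at most $n^2$.
\end{itemize}
Let $\tilde X$ be the number of good packings whose graphs are contained in $G(n,m)$. We compare its moments with
$$
\lambda=\binom nk^t\frac{(m)_M}{N^M}.
$$

\subsection{The first moment}
\label{S_first}

\begin{lemma}
${\sf E}\tilde X\geq\lambda e^{-O(t/k^3)}$.
\label{first}
\end{lemma}

{\it Proof.} We generate a packing by a random greedy process in the {\it complete} graph. We show that it is a.a.s.\ good, and that no single outcome is too likely. Extra deletions make all edges equally likely to disappear. This is a standard device in semi-random constructions; see, e.g.,~\cite{GPW}.

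\subsubsection{Common neighbors in the auxiliary process}

Let $\delta=n^{-1/4}$, $\pi=(1+n^{-1/5})K/N$, $a_i=1-i\pi$ and $a=a_t$. Then $a=1-O(1/k)$, so $a^{-k}=O(1)$. We define graphs $A_0\supseteq A_1\supseteq\ldots\supseteq A_t$, starting from the complete graph $A_0$. Call $A_i$ {\it typical} if, for every $j\in[k]$, the number of common neighbors in $A_i$ of every $j$-set lies between $(1-\delta)na_i^j$ and $(1+\delta)na_i^j$.

If $A_i$ is not typical, the process halts, and all martingales below are frozen. Otherwise, let $U_{i+1}$ be a uniformly random $k$-clique of $A_i$. Write ${\sf P}_i$ for the probability conditional on the first $i$ steps. A $j$-clique $J$ of $A_i$ has $(1+O(k\delta))\prod_{l=j}^{k-1}na_i^l$ ordered extensions to a $k$-clique. Hence,
\begin{equation}
{\sf P}_i(J\subseteq U_{i+1})=(1+O(k\delta))\,(k)_j\,n^{-j}a_i^{-\binom j2}.
\label{inclusion}
\end{equation}
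If $J$ is not a clique of $A_i$, this probability is $0$. In particular, an edge $e\in A_i$ lies inside $U_{i+1}$ with probability $\pi_e=(1+O(k\delta))K/(Na_i)$.

Independently of $U_{i+1}$, choose at most one extra edge of $A_i$, taking $e$ with probability $(\pi/a_i-\pi_e)/(1-\pi_e)$. These numbers are non-negative and their sum is $O(Kn^{-1/5})<1$. Obtain $A_{i+1}$ by deleting the extra edge and the edges inside $U_{i+1}$. Every edge of $A_i$ is deleted with probability exactly $\pi/a_i=1-a_{i+1}/a_i$. By~(\ref{inclusion}), two given edges with a common end are both deleted with probability $O(k^3/n^3)$.

Fix a $j$-set with $j\in[k]$, and let $Y_i$ be the number of its common neighbors in $A_i$. By the Bonferroni inequalities, each of them is lost in the next step with probability
$$
j\pi/a_i+O(k^5/n^3)=1-(a_{i+1}/a_i)^j+O(k^5/n^3).
$$
Thus the conditional means of the increments of $Y_i/a_i^j$ are $O(k^5/n^2)$, and they add up to $O(k^2)$. Since $0\leq Y_i-Y_{i+1}\leq k+1$, these increments are $O(k)$. Their absolute values have conditional means $O(nk\pi)$, so their conditional variances add up to $O(tnk^2\pi)=O(kn)$. By~(\ref{Freedman}), the probability that $|Y_i/a_i^j-n|>\delta n$ for some $i$ is at most $\exp[-n^{1/2-o(1)}]$. There are at most $n^k$ sets to consider, so a.a.s.\ the process does not halt. It then produces a packing $(U_1,\ldots,U_t)$, whose graph we denote by $H$.

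\subsubsection{Verification of (P1) and (P2)}

Fix a test $T$ and a batch. It is enough to bound the failure probabilities by $\exp[-n^{3/2-o(1)}]$, in view of the number of tests.

The sequence $|A_i\cap T|/a_i$ is a martingale with increments $O(K)$. By~(\ref{Freedman}), it stays within $\delta N$ of $|T|$ except with probability $\exp[-n^{3/2-o(1)}]$. While it does so, the conditional mean of $e_T(U_{i+1})$ is $K(d(T)+O(k\delta))$, and $k\delta=o(\eta)$. By~(\ref{Freedman}) again, the sum of the $e_T(U_i)$ over the batch is within $\eta bK/2$ of the sum of their conditional means, except with probability $\exp[-\Omega(\eta^2b)]=\exp[-n^{9/5-o(1)}]$. This gives (P1).

Let $\ell=\lfloor\sqrt k\rfloor$. For a sequence of $\ell$ vertices, let $\xi$ be the proportion of its $\binom\ell2$ pairs that belong to $T$. Changing one vertex changes $\xi$ by at most $2/\ell$. If the vertices are independent and uniform, then ${\sf E}\xi=d(T)+O(1/n)$, and~(\ref{Freedman}) gives
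\begin{equation}
{\sf P}\left(|\xi-d(T)|>k^{-1/8}\right)\leq\exp[-\Omega(k^{1/4})].
\label{sample}
\end{equation}
Now take instead the first $\ell$ vertices in a random ordering of $U_{i+1}$. By~(\ref{inclusion}), every sequence has ${\sf P}_i$-probability at most $2n^{-\ell}a^{-k}=O(n^{-\ell})$, so~(\ref{sample}) remains true for ${\sf P}_i$. Given $U_{i+1}$, the mean of $\xi$ is $e_T(U_{i+1})/K$. If this differs from $d(T)$ by more than $2k^{-1/8}$, then the event in~(\ref{sample}) has conditional probability at least $k^{-1/8}$. Consequently,
$$
{\sf P}_i\left(|e_T(U_{i+1})/K-d(T)|>2k^{-1/8}\right)\leq k^{1/8}\exp[-\Omega(k^{1/4})]\leq\frac1{2k^4}.
$$
By~(\ref{Freedman}), (P2) fails for our test and batch with probability at most $\exp[-\Omega(b/k^8)]=\exp[-n^{2-o(1)}]$.

\subsubsection{Verification of (P3)}

All events here are intersected with the event that the process does not halt. Let $J_1,\ldots,J_r$ be sets of size at most $k$. By~(\ref{inclusion}) and the union bound, the probability that there are distinct indices $i_1,\ldots,i_r$ with $J_l\subseteq U_{i_l}$ for all $l$ is at most
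\begin{equation}
\prod_{l=1}^r2t\left(\frac kn\right)^{|J_l|}a^{-\binom{|J_l|}2}.
\label{traces}
\end{equation}
A set of size $2$ contributes a factor $O(1/k)$.

Suppose that a vertex $v\notin U_i$ is adjacent in $H$ to all vertices of a $\Delta$-set $J\subseteq U_i$. The $\Delta$ edges from $v$ to $J$ lie in distinct members of the packing, since no other member meets $U_i$ twice. By~(\ref{traces}), such $v,i,J$ exist with probability at most
$$
n\cdot\frac{n^\Delta}{\Delta!}\cdot2t\left(\frac kn\right)^\Delta a^{-K}\big(O(1/k)\big)^\Delta=\frac{e^{O(k)}}{\Delta!}=o(1).
$$
Call a $k$-set $U$ {\it close} if $|U\setminus U_i|\leq k/4$ for some $i$. If there are no $v,i,J$ as above, then $|U\setminus U_i|=j$ implies $K-e_H(U)\geq j(k-j-\Delta)$. So a.a.s.\ the close sets contribute to the sum in (P3) at most
\begin{equation}
t\sum_{0\leq j\leq k/4}\left(knp^{3k/4-\Delta}\right)^j\leq t\sum_{j\geq0}n^{-j/3}\leq2t.
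\label{close}
\end{equation}

Now fix a $k$-set $U$ and a vertex $v\in U$. Let $D$ be the degree of $v$ in the subgraph of $H$ induced on $U$. The intersections $U\cap U_i$ of size at least $2$ are distinct sets $J_1,\ldots,J_r$, and
$$
e_H(U)=\sum_l\binom{|J_l|}2,\qquad D=\sum_{l:\,v\in J_l}(|J_l|-1).
$$
Summing~(\ref{traces}) over all possible families $\{J_1,\ldots,J_r\}$, we get
$$
{\sf E}\left[p^{-e_H(U)}k^DI(U\text{ is not close})\right]\leq\exp\Bigg[\sum_{\substack{J\subseteq U\\2\leq|J|<3k/4}}2t\left(\frac kn\right)^{|J|}(ap)^{-\binom{|J|}2}k^{(|J|-1)I(v\in J)}\Bigg].
$$
The sets of size $2$ contribute $O((K+k^2)/k)=O(k)$ to the last sum. The sets of size $j$, where $3\leq j<3k/4$, contribute at most
$$
2t\left(\frac{k^3(ap)^{-j/2}}n\right)^j\leq n^{2-j(1-j/k-o(1))}\leq n^{-j/5}.
$$
(For the last inequality, consider $j\leq50$ and $j>50$ separately.) So the expectation is at most $e^{O(k)}$. If $U$ is $H$-heavy, then $D>\Delta$ for some $v\in U$. Therefore, the expected contribution to (P3) of the sets that are not close is at most
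$$
\binom nkp^K\cdot k\cdot k^{-\Delta}e^{O(k)}=o(1).
$$
Together with~(\ref{close}) and Markov's inequality, this shows that (P3) holds a.a.s.

\subsubsection{Estimation of ${\sf E}\tilde X$}

We have shown that the process a.a.s.\ produces a good packing. By~(\ref{inclusion}) with $j=k$, it produces any given packing with probability at most $e^{O(tk\delta)}\binom nk^{-t}\prod_{i<t}a_i^{-K}$. Moreover,
$$
\prod_{i=0}^{t-1}a_i^K\geq e^{-O(Mn^{-1/5})}\prod_{i=0}^{t-1}\left(1-\frac{iK}N\right)^K\geq e^{-O(Mn^{-1/5})}\frac{(N)_M}{N^M}.
$$
Hence there are at least $e^{-O(t/k^3)}\binom nk^t(N)_M/N^M$ good packings. Multiplying by $(m)_M/(N)_M$ proves Lemma~\ref{first}. $\Box$

\subsection{The second moment}
\label{S_second}

Write $G=G(n,m)$.

\begin{lemma}
Uniformly over the graphs $H$ of good packings, ${\sf E}(\tilde X\mid H\subseteq G)\leq\lambda e^{O(t/k^3)}$.
\label{second}
\end{lemma}

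Fix such an $H$. From now on, light and heavy mean $H$-light and $H$-heavy. For a function $w$ on pairs, write $w[U]=\prod_{e\in\binom U2}w(e)$.

We will expose a second packing batch by batch. The probability that a new clique $U$ lies in $G$ is governed by a product $w[U]$, where $w$ depends on $H$ and on the cliques exposed so far. The weight $w$ need not be pseudorandom, because we have no control over the intersection of the two packings. Lemma~\ref{flatten} makes it pseudorandom by multiplying it by $e^{-g}$ with a simple $g$. Lemma~\ref{count} then bounds the total weight of the light sets. Properties (P1) and (P2) guarantee that, over a whole batch, the correction acts like a constant.

\subsubsection{Flattening of weights}

The next lemma is a dense model statement in the spirit of the weak regularity lemma of Frieze and Kannan~\cite{FK}. Its proof follows the boosting approach of Trevisan, Tulsiani and Vadhan~\cite{TTV}.

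\begin{lemma}
Let $H'$ be the graph of a good packing, and let $w:\binom{[n]}2\to[0,\theta]$ equal $1$ outside $H\cup H'$. Then there is a simple function $g$ such that $\langle g\rangle\leq\ln\langle w\rangle+O(\eta)$ and
\begin{equation}
\Big|\sum_{e\in\binom W2}\big(w(e)e^{-g(e)}-1\big)\Big|\leq(2\theta+2)\eta N\quad\text{for all }W\subseteq[n].
\label{flat}
\end{equation}
\label{flatten}
\end{lemma}

{\it Proof.} Summing (P1) over the batches of both packings gives $|(H\cup H')\cap T|\leq2\rho(|T|+\eta N)$ for every test $T$. Hence,
\begin{equation}
(1-2\rho)|T|-2\rho\eta N\leq\sum_{e\in T}w(e)\leq(1+2\theta\rho)|T|+2\theta\rho\eta N.
\label{uniform}
\end{equation}
Note that $e^{-\Lambda}\leq1-2\rho\leq\langle w\rangle\leq1+2\theta\rho\leq e^{\Lambda}$. So we may start from a constant simple function $g$ that is within $\eta$ of $\ln\langle w\rangle$. Consider the potential
$$
\Phi(g)=\langle we^{-g}+g\rangle.
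$$
Initially $\Phi\leq1+\ln\langle w\rangle+\eta^2$, and always $\Phi\geq-\Lambda$.

Suppose that the current $g$ is simple and that the sum in~(\ref{flat}) exceeds $(2\theta+2)\eta N$ for some $W$. The pairs inside $W$ with $g=\Lambda$ form a test. By~(\ref{uniform}), they contribute at most $\eta N$ to this sum. So the remaining pairs inside $W$ contribute at least $(2\theta+1)\eta N$. Since $we^{-g}\leq2\theta$ and $e^{-\eta}\leq1-\eta+\eta^2$, the upward move on $W$ changes $\Phi$ by at most
$$
-(2\theta+1)\eta^2+2\theta\eta^2=-\eta^2.
$$
If the sum is below $-(2\theta+2)\eta N$, then~(\ref{uniform}) shows that the pairs with $g=-\Lambda$ contribute at least $-\eta N$. Using $e^\eta\leq1+\eta+\eta^2$, we see in the same way that the downward move on $W$ decreases $\Phi$ by at least $\eta^2$.

Thus, after at most $2\eta^{-2}<n^{1/4}$ moves, we reach a simple $g$ satisfying~(\ref{flat}). Taking $W=[n]$ gives $\langle we^{-g}\rangle\geq1-O(\eta)$. Therefore $\langle g\rangle=\Phi(g)-\langle we^{-g}\rangle\leq\ln\langle w\rangle+O(\eta)$. $\Box$

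\subsubsection{Estimation of the weight of light sets}

\begin{lemma}
Let $w,g$ be as in Lemma~\ref{flatten}, and assume that $w\leq1$ outside $H$. Put $w^*=we^{-g}$. Then
$$
\sum_{U\in\binom{[n]}k\text{ light}}w^*[U]\leq\left(1+n^{-1/11}\right)\binom nk.
$$
\label{count}
\end{lemma}

{\it Proof.} Regard $w^*$ as a symmetric function on $[n]^2$ that vanishes on the diagonal. Let $u,v$ be independent uniformly random vertices. For all $f,f':[n]\to[0,1]$,
\begin{equation}
{\sf E}\big[(w^*(u,v)-1)f(u)f'(v)\big]\leq O(\eta).
\label{cut}
\end{equation}
Indeed, by bilinearity we may assume that $f,f'$ are the indicators of sets $S,S'$. The diagonal terms are non-positive. If $\Sigma(W)$ denotes the sum in~(\ref{flat}), then the other terms add up to
$$
n^{-2}\big(\Sigma(S\cup S')+\Sigma(S\cap S')-\Sigma(S\setminus S')-\Sigma(S'\setminus S)\big)=O(\eta).
$$

Let $B=\theta^\Delta e^{k\Lambda}=n^{o(1)}$. A product of at most $k$ values of $w^*$, at most $\Delta$ of which are taken on $H$, does not exceed $B$. Let $x_1,x_2,\ldots$ and $u$ be independent uniformly random vertices. Define
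$$
F(x_1,\ldots,x_j)=I(\{x_1,\ldots,x_j\}\text{ is light})\prod_{i<l\leq j}w^*(x_i,x_l),\qquad Z_j={\sf E}F(x_1,\ldots,x_j),
$$
$$
f_l(u)=I(ux_i\in H\text{ for at most }\Delta\text{ indices }i\leq l)\prod_{i\leq l}w^*(u,x_i).
$$
Fix $1\leq j<k$ and write $F=F(x_1,\ldots,x_j)$. Subsets of light sets are light, so $Z_{j+1}\leq{\sf E}[Ff_j(u)]$. Also, $Z_j={\sf E}[Ff_0(u)]$. For $l\in[j]$, we have $f_l(u)\leq w^*(u,x_l)f_{l-1}(u)$, whence
$$
{\sf E}[Ff_l(u)]-{\sf E}[Ff_{l-1}(u)]\leq{\sf E}\big[(w^*(u,x_l)-1)f_{l-1}(u)F\big].
$$
Condition on all $x_i$ with $i\neq l$. Then $f_{l-1}$ is a function of $u$ alone, bounded by $B$. Likewise, $F$ is a function of $x_l$ alone, bounded by $B\cdot F(x_1,\ldots,x_{l-1},x_{l+1},\ldots,x_j)$. By~(\ref{cut}), the right-hand side above is at most $O(\eta B^2)Z_{j-1}$. Summing over $l$, we get
$$
Z_{j+1}\leq Z_j+O(k\eta B^2)Z_{j-1}.
$$
Since $Z_0=Z_1=1$, it follows that $Z_k\leq(1+O(k\eta B^2))^k\leq1+n^{-1/10+o(1)}$. The sum in the lemma equals $Z_kn^k/k!=(1+O(k^2/n))Z_k\binom nk$. $\Box$

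\subsubsection{Estimation of ${\sf E}(\tilde X\mid H\subseteq G)$}

We now prove Lemma~\ref{second}. We have to sum ${\sf P}(H'\subseteq G\mid H\subseteq G)$ over all good packings $(U_1,\ldots,U_t)$, where $H'$ denotes the graph of the packing. Fix a set $\mathcal{I}\subseteq[t]$ of size $h$. Call a good packing {\it relevant} if $U_i$ is heavy exactly for $i\in\mathcal{I}$. Let $h_r$ be the number of elements of $\mathcal{I}$ in the $r$-th batch $\mathcal{B}_r$, and let $b_r=b-h_r$.

We choose the heavy sets first. Given $H\subseteq G$, they are all cliques of $G$ with probability at most $\prod_{i\in\mathcal{I}}p^{K-e_H(U_i)}$. By property (P3) of the packing that defines $H$, these probabilities add up to at most
\begin{equation}
n^{2h}.
\label{heavy}
\end{equation}

Next we choose the light sets, batch by batch. Suppose that the sets indexed by $\mathcal{I}\cup\mathcal{B}_1\cup\ldots\cup\mathcal{B}_{r-1}$ have been chosen and can be completed to a relevant packing. Let $R$ be the set of pairs they cover. Its size $|R|=K(h+b_1+\ldots+b_{r-1})$ depends only on $\mathcal{I}$ and $r$. Given $H\cup R\subseteq G$, any $j$ further pairs are all edges of $G$ with probability at most $q^j$, where
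$$
q=\frac{m-|H\cup R|}{N-|H\cup R|}\in\left[\frac p2,p\right].
$$
Define $w=0$ on $R$, $w=1/q$ on $H\setminus R$, and $w=1$ elsewhere. Then
\begin{equation}
q\langle w\rangle=\frac{|H\setminus R|+m-|H\cup R|}N=\frac{m-|R|}N,
\label{mean_w}
\end{equation}
whatever the overlap of $H$ and $R$ is. Since $R$ lies in the graph of a good packing, Lemmas~\ref{flatten} and~\ref{count} apply to $w$. Fix the resulting $g$ and $w^*$.

Consider any choice of the sets $U_i$, $i\in\mathcal{B}_r\setminus\mathcal{I}$, that can still be completed to a relevant packing. Given $H\cup R\subseteq G$, they are all cliques with probability at most
\begin{equation}
\prod_{i\in\mathcal{B}_r\setminus\mathcal{I}}q^Kw[U_i]=q^{b_rK}\exp\Bigg[\sum_{i\in\mathcal{B}_r\setminus\mathcal{I}}\ \sum_{e\in\binom{U_i}2}g(e)\Bigg]\prod_{i\in\mathcal{B}_r\setminus\mathcal{I}}w^*[U_i].
\label{batch_probability}
\end{equation}
For every test $T$, apply (P1) to the whole batch and (P2) to its $h_r$ heavy sets. This gives
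$$
\sum_{i\in\mathcal{B}_r\setminus\mathcal{I}}e_T(U_i)\leq b_rKd(T)+K\left(\eta b+2k^{-1/8}h_r+\frac b{k^4}\right).
$$
The function $(g+\Lambda)/\eta$ is the sum of the indicators of the $2\Lambda/\eta$ tests $\{g\geq-\Lambda+j\eta\}$, $1\leq j\leq2\Lambda/\eta$. As $\Lambda K=O(k)$, the double sum in~(\ref{batch_probability}) is at most
$$
b_rK\langle g\rangle+O\left(k^{7/8}h_r+\frac b{k^3}\right)\leq b_rK\ln\langle w\rangle+O\left(k^{7/8}h_r+\frac b{k^3}\right).
$$
By Lemma~\ref{count} and~(\ref{mean_w}), the sum of~(\ref{batch_probability}) over all such choices is therefore at most
\begin{equation}
\binom nk^{b_r}\frac{(m-|R|)^{b_rK}}{N^{b_rK}}\exp\left[O\left(k^{7/8}h_r+\frac b{k^3}\right)\right].
\label{batch}
\end{equation}
Since $(bK)^2/m=O(b/k^3)$, we may replace $(m-|R|)^{b_rK}$ by $(m-|R|)_{b_rK}$ here.

The bound~(\ref{batch}) does not depend on the earlier choices. So we may multiply these bounds over $r$, and the falling factorials combine into $(m-hK)_{M-hK}=(m)_M/(m)_{hK}$. Together with~(\ref{heavy}), this shows that the relevant packings contribute at most
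$$
\lambda\cdot n^{2h}\binom nk^{-h}\frac{N^{hK}}{(m)_{hK}}\exp\left[O\left(k^{7/8}h+\frac t{k^3}\right)\right].
$$
By~(\ref{falling}),~(\ref{choice_t}) and $h\leq t$, uniformly in $h$,
$$
\frac{N^{hK}}{(m)_{hK}}\leq\left(p^{-K}n^{\gamma-2-\varepsilon+o(1)}\right)^h.
$$
As $\binom nkp^K=n^\gamma$ and $k^{7/8}=o(\ln n)$, the contribution is at most $\lambda n^{-\varepsilon h/2}e^{O(t/k^3)}$. Summing over all $\mathcal{I}\subseteq[t]$, we conclude that
$$
{\sf E}(\tilde X\mid H\subseteq G)\leq\lambda\left(1+n^{-\varepsilon/2}\right)^te^{O(t/k^3)}=\lambda e^{O(t/k^3)}.\quad\Box
$$

\subsection{Final steps}
\label{S_final}

We first show that a.a.s.\ $\nu_k\geq4(\gamma-2-2\varepsilon)\tau$. This is trivial for those $n$ with $\gamma\leq2+2\varepsilon$. For the others, Lemmas~\ref{first} and~\ref{second} give
$$
{\sf E}\tilde X^2\leq{\sf E}\tilde X\cdot\lambda e^{O(t/k^3)}\leq({\sf E}\tilde X)^2e^{O(t/k^3)}.
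$$
By the Cauchy--Schwarz inequality, ${\sf P}(\tilde X>0)\geq e^{-O(t/k^3)}$. The graph $G(n,p)$ has exactly $m$ edges with probability $\Theta(1/n)$, so ${\sf P}(\nu_k\geq t)\geq e^{-O(t/k^3)}$ in $G(n,p)$ as well. Since $\tau=\Theta(t)$, inequality~(\ref{Talagrand}) yields
$$
{\sf P}(\nu_k\leq t-3\varepsilon\tau)\leq\exp\left[-\Omega\left(\frac t{k^2}\right)+O\left(\frac t{k^3}\right)\right]\to0.
$$
For large $n$, we have $t-3\varepsilon\tau\geq4(\gamma-2-2\varepsilon)\tau$, as required.

For the upper bound, we follow~\cite{GM} and condition on the number of edges. Now let $t=\lceil4(\gamma-2+\varepsilon)\tau\rceil=\Theta(n^2/k^3)$ and $M=tK$. A.a.s.\ $G(n,p)$ has at most $m_+=\lfloor pN+n^{3/2}\rfloor$ edges. Conditionally on this event, by~(\ref{falling}), it contains a given graph with $M$ edges with probability at most
$$
\frac{(m_+)_M}{(N)_M}=p^M\exp\left[-\left(\frac1p-1+o(1)\right)\frac{M^2}{2N}\right].
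$$
By Theorem~\ref{zeta}, the number of unordered families of $t$ edge-disjoint $k$-cliques in the complete graph is at most
$$
\frac1{t!}\binom nk^t\exp\left[-(1-o(1))\frac{M^2}{2N}\right].
$$
Here $t!=n^{(2-o(1))t}$ and $M^2/(2pN)=(\gamma-2+\varepsilon+o(1))t\ln n$. Hence,
$$
{\sf P}(\nu_k\geq t)\leq o(1)+\frac{n^{\gamma t}}{t!}\exp\left[-(1-o(1))\frac{M^2}{2pN}\right]=o(1)+n^{-(\varepsilon-o(1))t}\to0.
$$
Since $\varepsilon>0$ is arbitrary, Theorem~\ref{main} follows. $\Box$

\section{Discussions and further questions}
\label{Further}

Join two $k$-cliques of $G(n,p)$ when they share an edge. For $C\geq4$, Theorem~\ref{main} says that this conflict graph has asymptotically the same independence number as a binomial random graph with $n^\gamma$ vertices and edge probability $k^4/(2pn^2)$ (see~\cite{Frieze}). In a binomial random graph, the greedy algorithm reaches only half of the independence number. Our proof does not analyze the clique removal process in $G(n,p)$. Does this process stop after $(2(\gamma-2)+o(1))\tau$ steps, as the heuristic in~\cite{GM} suggests?

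When $C=3$, there are sequences of $n$ along which $\gamma\to2$. For them, Theorem~\ref{main} gives only $\nu_k=o(\tau)$. It would be interesting to find the asymptotics of $\nu_k$ in this window, and also to treat $C\to\infty$ and $p\to0$.

Finally, the proof of Theorem~\ref{zeta} needs the diagonal term in~(\ref{quadratic}) to be negligible, which restricts $t$ to be close to the order $n^2/k^3$. We do not know how far beyond this order the bound of Theorem~\ref{zeta} remains valid.

\end{document}
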